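\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Finding Guaranteed Ground States of Sherrington-Kirkpatrick Spin Glasses with Spectral Branch and Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heuristics find low-energy configurations of Sherrington-Kirkpatrick (SK) spin glasses with hundreds of spins, but they do not prove that a configuration is a ground state. Branch and bound does. The best running time proved for it on random instances of $n$ spins is $2^{0.451n}$ on a classical computer and $2^{0.226n}$ on a quantum computer. We describe a classical algorithm that branches on the eigenvector components of a configuration instead of its spins. It returns a true ground state of every instance and needs polynomial memory. For Gaussian couplings it finishes within $2^{n/6}$ steps with probability tending to one. We also prove that conventional branch and bound typically visits at least $2^{n/4-3}$ nodes, so the gain cannot be matched by a sharper analysis of the older method.
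\end{abstract}

\noindent{\bf Keywords:} Sherrington-Kirkpatrick spin glass, ground states, branch and bound, certification, average-case complexity.

\section{Introduction}

The Sherrington-Kirkpatrick (SK) spin glass~\cite{SK} is both a basic model of disordered matter and a standard test for optimization algorithms. Numerical work on its zero-temperature behavior needs configurations that are known to be ground states. Pelikan, Katzgraber and Kobe~\cite{PKK} obtained these for small systems with branch and bound~\cite{KH,HDK}, whose reach they put at about 90 spins. They continued to 300 spins with the hierarchical Bayesian optimization algorithm (hBOA), using extrapolated population sizes. As they note, the configurations found in this way are not guaranteed to be optimal.

Since then, finding good configurations has become much better understood. Montanari~\cite{Montanari} showed how to approach the ground-state energy within any fixed relative error in polynomial time. The structural assumption behind his result has been proved~\cite{Lopatto,Chen}, and a fully polynomial approximation algorithm is available~\cite{Herman}. These methods do not exclude the existence of a better configuration. That task appears to be harder: Bandeira, Kunisky and Wein~\cite{BKW} gave evidence that no polynomial-time algorithm can certify a better energy bound than the one given by the largest eigenvalue.

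Among algorithms that guarantee optimality, the best bound we know for SK instances is due to Montanaro~\cite{Montanaro}. He proved that the algorithm of~\cite{HDK} needs $O(2^{0.451n})$ steps on 99\% of instances, and that a bounded-error quantum version needs $O(2^{0.226n})$. The worst-case algorithms for dense instances that we know, such as that of Williams~\cite{Williams}, have larger exponents. The recent subexponential algorithm for weighted Max-Cut~\cite{Ring} is subexponential in the number of couplings, which is of order $n^2$ here.

This paper lowers the classical exponent from $0.451$ to $1/6$. The proposed algorithm, spectral branch and bound, is correct on every instance; probability enters only through its running time. It uses the fact that low-energy configurations lie in an ellipsoid with few long axes. The ellipsoid is covered by successively smaller regions, and a region is discarded once its center is too far from every configuration.

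Several ingredients are borrowed. Searching a net of the leading eigenspace is the subspace enumeration of~\cite{Kolla,ABS}. The closest use of such a net for the SK model is by Hsieh, Mohanty and Xu~\cite{HMX}, who certify bounds on the number of configurations with energy near the eigenvalue bound. Ellipsoids have also served as relaxations in branch and bound~\cite{Buchheim}. Our order of refinement is the reverse water-filling rule of coding theory~\cite{EC,DPP}. What is new is the combination of a nested covering with cuts, and the analysis of the resulting tree.

Section~\ref{s-alg} describes the algorithm. Section~\ref{s-sk} applies it to the SK spin glass and recalls conventional branch and bound. Section~\ref{s-tree} bounds the size of the search tree, and section~\ref{s-main} derives the running time $2^{n/6}$. Section~\ref{s-comp} compares the two branch-and-bound methods. Section~\ref{s-future} lists topics for future work, and section~\ref{s-concl} concludes.

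\section{Algorithm}
\label{s-alg}

This section describes spectral branch and bound for a general listing problem. We are given an orthogonal $n\times n$ matrix $O$, numbers $0<u_1\le\dots\le u_n$, and a bound $\hat\kappa>0$. A configuration $s\in\{-1,+1\}^n$ is \emph{feasible} if $x=O^{T}s$ satisfies
\begin{equation}
\label{e-feas}
\sum_{i=1}^n u_ix_i^2\le\hat\kappa n .
\end{equation}
The task is to report all feasible configurations; repetitions are allowed.

Throughout, $|\cdot|$ is the Euclidean norm, logarithms are natural, $\log_+=\max\{\log,0\}$, and $\sign(0)=1$. We count operations on real numbers, and treat matrix diagonalization and Gaussian sampling as polynomial-time steps.

\subsection{Parameters and Nodes}

The algorithm has a parameter $\eps\in(0,1/4)$. Put $g=e^{\eps}$ and $K=\eps^{-1}\log(1+g/\eps)$. Rogers~\cite{Rogers} proved that, for fixed $\tau>1$ and large $L$, the unit ball of $\RR^L$ can be covered by $O(L^{5/2}\tau^L)$ balls of radius $1/\tau$. We can therefore fix a block length $L$ such that
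\begin{enumerate}
\item the unit ball of $\RR^L$ is covered by $M\le g^{(1+\eps)L/2}$ balls of radius $g^{-1/2}$, with centers $c_1,\dots,c_M$, and
\item $1+\log(K+1)\le\eps L$.
\end{enumerate}
All these are constants that do not depend on $n$. We assume for now that $n=mL$, and split the coordinates into $m$ consecutive blocks. We write $x_{(b)}\in\RR^L$ for the part of $x$ in block $b$, and $v_b$ for the smallest $u_i$ in that block.

A \emph{node} consists of a center $r\in\RR^n$ and integer levels $k_1,\dots,k_m\ge0$. We put
\[
w_b=\eps g^{k_b},\qquad d=\frac1m\sum_b w_b .
\]
The node \emph{represents} $s$ if $|x_{(b)}-r_{(b)}|^2\le Lw_b$ for every block $b$. In that case $|s-Or|^2\le dn$.

The \emph{roots} are the nodes with $r=0$ whose levels satisfy
\begin{equation}
\label{e-root}
\sum_b k_b\le Km,\qquad
\frac1m\sum_b v_bw_b\le A,\qquad\text{where } A=g\hat\kappa+\frac{\eps}{m}\sum_b v_b .
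\end{equation}
The first condition is met by at most $\binom{m+\lfloor Km\rfloor}{m}\le(e(K+1))^m\le e^{\eps n}$ level vectors, which can be generated one at a time.

\subsection{Branching and Bounding}

The following depth-first search is started from each root.

\begin{verbatim}
 search( r, k )
 {
   y = O*r;
   if ( |sign(y)-y|^2 > d*n ) return;              // cut the branch
   if ( all levels in k are 0 ) {                  // leaf
      report each feasible s that differs from sign(y)
         in at most eps*n spins;
      return;
   }
   b = first block with the largest level;         // split block b
   for j = 1 to M
      search( r with sqrt(L*w_b)*c_j added to block b,
              k with k_b decreased by 1 );
 }
\end{verbatim}

\begin{lemma}
\label{l-correct}
On every input, the algorithm reports all feasible configurations and uses polynomial memory.
\end{lemma}

\begin{proof}
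Let $s$ be feasible, and let $k_b\ge0$ be the smallest level with $|x_{(b)}|^2\le Lw_b$. Then $w_b\le\eps+g|x_{(b)}|^2/L$. Multiplying by $v_b$ and averaging over $b$ gives the second condition in~\eqref{e-root}. Since $|x|^2=n$, the average of $g^{k_b}$ is at most $1+g/\eps$, and Jensen's inequality gives the first condition. Thus some root represents $s$.

A node that represents $s$ is not cut, because $\sign(y)$ is a nearest configuration to $y$. If the node is split, one of its children represents $s$, by the choice of the centers $c_j$. The search therefore reaches a leaf with $|s-y|^2\le\eps n$. Each spin with $s_i\ne\sign(y_i)$ contributes at least $1$ to $|s-y|^2$, so $s$ is reported. The depth of the recursion is at most $Km$, which bounds the memory.
\end{proof}

\section{Sherrington-Kirkpatrick Spin Glass}
\label{s-sk}

This section turns the search for low-energy configurations into the problem above. It also recalls conventional branch and bound and gives an explicit bound on the ground-state energy.

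\subsection{SK Spin Glass}

The energy of a configuration is
\[
H(s)=-\sum_{i<j}J_{i,j}s_is_j ,
\]
and we write $-U$ for its minimum. In a \emph{random instance}, the couplings are independent $N(0,1)$ variables. An event is \emph{typical} if its probability tends to one as $n\to\infty$.

Let $G$ be the symmetric matrix with $G_{i,j}=J_{i,j}/\sqrt n$ for $i<j$, whose diagonal the algorithm fills with independent $N(0,2/n)$ numbers. Let $\lambda_1\ge\dots\ge\lambda_n$ be its eigenvalues, and let the columns of $O$ be corresponding orthonormal eigenvectors with random signs. For a threshold $E$, put
\[
u_i=\lambda_1-\lambda_i+\eps,\qquad \hat\kappa=\lambda_1+\eps-2E-\frac{\tr G}{n}.
\]
Since $s^TGs=\tr G-2H(s)/\sqrt n$, condition~\eqref{e-feas} is equivalent to $H(s)\le-En^{3/2}$. If $\hat\kappa\le0$, there is nothing to report.

If $L$ does not divide $n$, we add fewer than $L$ spins with fresh Gaussian couplings and keep the energy bound $-En^{3/2}$. Every configuration has an extension of no greater energy, obtained by giving each new spin its better sign. It is thus enough to list the enlarged system and test the restrictions. This changes the normalized threshold by $O(1/n)$, which does not affect the estimates below.

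For a random instance, $G$ belongs to the Gaussian orthogonal ensemble, and we use two standard facts~\cite{AGZ}. First, $O$ is uniformly distributed on the orthogonal group and independent of the eigenvalues. Second, in probability, $\lambda_1\to2$, $\lambda_n\to-2$, and the empirical distribution of the numbers $2-\lambda_i$ converges to the density
\[
\rho(u)=\frac{\sqrt u}{\pi}\sqrt{1-u/4},\qquad 0\le u\le4 .
\]

\subsection{Conventional Branch and Bound}
\label{s-conv}

We state the algorithm of~\cite{HDK} in the form analyzed in~\cite{Montanaro}. It sets $s_1=1$ and assigns the other spins in order. Let $-U_k$ be the ground-state energy of the reduced system of spins $k+1,\dots,n$, computed beforehand. Every completion of $s_1,\dots,s_k$ has energy at least $-F_k-U_k$, where
\begin{equation}
\label{e-F}
F_k=\sum_{i<j\le k}J_{i,j}s_is_j+\sum_{j>k}\Big|\sum_{i\le k}J_{i,j}s_i\Big| .
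\end{equation}
A branch is cut when $-F_k-U_k$ is no smaller than the best energy found so far.

\subsection{Ground-State Energy}

Auffinger and Chen~\cite{AC} proved that $U/n^{3/2}$ converges, in mean and in probability, to
\begin{equation}
\label{e-parisi}
P_*=\inf_{\gamma}\sup_{\xi}\;\EE\left[\Big|B_1+\int_0^1\gamma(t)\xi_t\,dt\Big|-\frac12\int_0^1\gamma(t)(\xi_t^2+t)\,dt\right].
\end{equation}
Here $B$ is a standard Brownian motion, $\gamma$ ranges over nonnegative, nondecreasing, integrable functions on $[0,1)$, and $\xi$ ranges over progressively measurable processes with $|\xi_t|\le1$. Numerically $P_*\approx0.7632$~\cite{CR}, but we need a proved lower bound. Martingales are known to give such bounds~\cite{AMS,Mourrat}, and a simple choice is accurate enough.

\begin{lemma}
\label{l-parisi}
$0.7627<P_*\le\sqrt{2/\pi}$.
\end{lemma}

\begin{proof}
Taking $\gamma=0$ gives the upper bound. For the lower bound, put
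\[
f(t)=\sin(\pi t/2),\qquad X=\int_0^1\sqrt{f'(t)}\,dB_t,\qquad \xi_t=\EE[\sign X\mid B_{t'},\,t'\le t].
\]
Two copies of $X$ that share the path up to time $t$, and continue independently, are standard Gaussians with correlation $f(t)$. Hence
\[
\EE[\xi_t\sign X]=\EE\xi_t^2=\tfrac2\pi\arcsin f(t)=t .
\]
Apply $|z|\ge z\sign X$ in~\eqref{e-parisi}. The terms with $\gamma$ cancel, leaving
\[
P_*\ge\EE[B_1\sign X]=\sqrt{\tfrac2\pi}\int_0^1\!\sqrt{f'(t)}\,dt=\int_0^1\!\sqrt{\cos(\pi t/2)}\,dt=\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(5/4)}=0.76275\ldots\qedhere
\]
\end{proof}

\section{How Large Is the Search Tree?}
\label{s-tree}

This section first counts the nodes that would exist without cuts. It then bounds the probability that a node survives, and combines the two estimates.

\subsection{Counting the Nodes}

Fix a root and ignore the cuts. The order in which blocks are split depends only on the levels, so the $M^t$ nodes at depth $t$ share the same value of $d$.

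\begin{lemma}
\label{l-count}
With $a=gA/d$,
\[
M^t\le\exp\Big((1+\eps)\frac L2\sum_b\log_+\frac a{v_b}\Big).
\]
\end{lemma}

\begin{proof}
We may assume $t\ge1$. Let $w_b^0$ and $w_b$ be the values at the root and at depth $t$. Let $\theta$ be the current value of the block that was split last. Since a largest block is always chosen, every block has $w_b\le g\theta$, and every block that has been split has $w_b\ge\theta$. Put $\omega_b=\min\{w_b,\theta\}$, so that $\omega_b\ge w_b/g$. We claim that
\begin{equation}
\label{e-block}
\log\frac{w_b^0}{w_b}\le\log_+\frac a{v_b}+\frac1\theta\Big(\frac{v_bw_b^0}{a}-\omega_b\Big).
\end{equation}
If block $b$ has been split, then $\omega_b=\theta\le w_b$. The left side is at most $\log(a/v_b)+\log(v_bw_b^0/(a\theta))$, and $\log z\le z-1$ gives the claim. Otherwise the left side is zero and $w_b^0\ge\omega_b$. The right side is then at least $\log_+(a/v_b)-(\omega_b/\theta)(1-v_b/a)$. This is nonnegative because $\omega_b\le\theta$ and $1-v_b/a\le\log(a/v_b)$.

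Now sum~\eqref{e-block} over $b$. The left sides add up to $\eps t$. The last terms have a nonpositive sum, since~\eqref{e-root} gives
\[
\sum_b v_bw_b^0/a\le mA/a=md/g\le\sum_b\omega_b .
\]
Finally, $M^t\le\exp((1+\eps)L\eps t/2)$.
\end{proof}

For large random instances, this count is governed by
\[
R(a)=\frac12\int_0^4\log_+\frac au\,\rho(u)\,du .
\]
The derivative of $R$ with respect to $\log a$ is $\frac12\int_0^{\min\{a,4\}}\rho$. Thus $R$ is a nondecreasing convex function of $\log a$, with slope at most $1/2$.

\subsection{Probability of Surviving the Cut}

Let $\Phi$ be the standard normal distribution function. For $0\le p<1$, $\alpha\ge0$ and $\beta>0$, define
\[
\psi_{\alpha,\beta}(p)=\alpha\beta p-\frac{\alpha^2+\beta^2-1}{2}+\log\beta-\log\big(2\Phi(\alpha)\big),
\qquad \Psi(p)=\sup_{\alpha,\beta}\psi_{\alpha,\beta}(p).
\]
Then $\Psi\ge\psi_{0,1}=0$ and $\Psi(0)=0$.

\begin{lemma}
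\label{l-cut}
Fix a node with $d<1$, and let $O$ be a uniformly random orthogonal matrix. The node survives the cut with probability at most $C_\eps\exp(-n\Psi(\sqrt{1-d}))$, where $C_\eps$ depends only on $\eps$.
\end{lemma}

\begin{proof}
Put $p=\sqrt{1-d}$. The node survives if $n-2\|y\|_1+|y|^2\le dn$. This forces $y\ne0$ and
\[
\|y\|_1\ge\tfrac12(p^2n+|y|^2)\ge p\sqrt n\,|y| .
\]
The direction of $y=Or$ is uniform. It is therefore enough to bound $Q=\Pr(\|Z\|_1\ge p\sqrt n\,|Z|)$ for a standard Gaussian vector $Z\in\RR^n$. The length and direction of $Z$ are independent, so
\[
\big(2\Phi(\alpha)e^{\alpha^2/2}\big)^n=\EE e^{\alpha\|Z\|_1}\ge Q\;\EE e^{\alpha p\sqrt n|Z|}.
\]
Changing the measure to $N(0,\beta^2I)$ and applying Jensen's inequality gives
\[
\log\EE e^{\alpha p\sqrt n|Z|}\ge\alpha\beta p\sqrt n\,\EE|Z|-n\Big(\frac{\beta^2-1}2-\log\beta\Big).
\]
Since $\EE|Z|\ge\sqrt{n-1}$, we obtain $\log Q\le-n\psi_{\alpha,\beta}(p)+\alpha\beta p$.

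Every node has $d\ge\eps$, so $p^2\le1-\eps$. On this range, $\psi_{\alpha,\beta}(p)\to-\infty$ uniformly as $\alpha+\beta\to\infty$. The supremum defining $\Psi(p)$ can thus be restricted to a bounded set that depends only on $\eps$.
\end{proof}

\subsection{Running Time}

The two estimates suggest the exponent
\begin{equation}
\label{e-c}
c(\kappa)=\sup_{0\le p<1}\Big[R\Big(\frac{\kappa}{1-p^2}\Big)-\Psi(p)\Big].
\end{equation}
To control values of $p$ near $1$, choose $\beta=(1-p^2)^{-1/2}$ and $\alpha=p\beta$, and use $\Phi\le1$. This shows that the bracket in~\eqref{e-c} is at most
\begin{equation}
\label{e-tail}
R\Big(\frac{\kappa}{1-p^2}\Big)+\frac12\log(1-p^2)+\log2 .
\end{equation}
By the slope bound on $R$, expression~\eqref{e-tail} is nonincreasing in $p$. In particular, $c(\kappa)$ is finite.

\begin{theorem}
\label{t-list}
Fix $E\in(0,1)$ and $\eta>0$, and let $\eps$ be sufficiently small. On every instance, spectral branch and bound reports all configurations with $H(s)\le-En^{3/2}$. On a random instance, its running time is typically at most $\exp\big((c(2-2E)+\eta)n\big)$.
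\end{theorem}

\begin{proof}
Correctness is Lemma~\ref{l-correct}. Put $\kappa=2-2E$ and condition on the eigenvalues. They determine $\hat\kappa$, the roots, and the centers and levels of all nodes. The matrix $O$ remains uniform.

Typically $\hat\kappa\le\kappa+2\eps$ and $u_n\le5$. Then $gA\le\kappa+C\eps$ for an absolute constant $C$. As $d\ge\eps$, the number $a$ in Lemma~\ref{l-count} is at most $a_{\max}=(\kappa+C\eps)/\eps$.

For $a\le a_{\max}$, the functions $h(u)=\log_+(a/u)$ on $[\eps,\infty)$ are nonincreasing, uniformly bounded and uniformly Lipschitz. Comparing each block with the preceding one gives
\[
L\sum_bh(v_b)\le Lh(\eps)+\sum_ih(u_i).
\]
Moreover, $n^{-1}\sum_ih(u_i)$ converges in probability to $\int h(u+\eps)\rho(u)\,du\le2R(a)$, uniformly in $a$. So it is typical that, for all roots and depths,
\[
M^t\le\exp\big((1+\eps)(R(a)+\eps)n\big).
\]
The slope bound gives $R(a)\le R(\kappa/d)+\frac12\log(1+C\eps/\kappa)$ and $\eps R(a_{\max})=O(\eps\log(1/\eps))$. Hence
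\[
M^t\le\exp\big((R(\kappa/d)+\delta)n\big),
\]
where $\delta$ depends only on $\eps$ and $\kappa$, and tends to zero with $\eps$.

If $d<1$, Lemma~\ref{l-cut} shows that the conditional expected number of survivors among these nodes is at most $C_\eps e^{(c(\kappa)+\delta)n}$. If $d\ge1$, the same bound holds with $C_\eps\ge1$, because $R(\kappa/d)\le R(\kappa)\le c(\kappa)$. There are at most $e^{\eps n}$ roots and $Km+1$ depths. By Markov's inequality, the total number of surviving nodes is typically at most $e^{(c(\kappa)+\delta+2\eps)n}$.

Every visited node is a root or one of the $M$ children of a surviving node. The work at a node is at most a polynomial times $\sum_{j\le\eps n}\binom nj\le(e/\eps)^{\eps n}$. Taking $\eps$ small proves the theorem.
\end{proof}

For $E>P_*$ the list is typically empty, and the run proves that the ground-state energy exceeds $-En^{3/2}$. The cost of such a proof falls quickly as $E$ approaches the eigenvalue bound $1$. Using $\Psi\ge0$ for $p^2\le3/4$, expression~\eqref{e-tail} for larger $p$, and $\rho(u)\le\sqrt u/\pi$, we get
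\[
c(\kappa)\le R(4\kappa)\le\frac{16}{9\pi}\kappa^{3/2},\qquad\text{so that}\qquad c(2-2E)\le1.61\,(1-E)^{3/2}.
\]

\section{Finding Ground States in Time $2^{n/6}$}
\label{s-main}

This section evaluates the exponent near the ground-state energy and proves the main result. We take $E=0.7625$, which corresponds to $\kappa=0.475$.

\begin{lemma}
\label{l-num}
$c(0.475)\le0.1151<\frac16\log2=0.11552\ldots$
\end{lemma}

\begin{proof}
We have $\rho(u)\le(\sqrt u/\pi)(1-u/8-u^2/128)$ and $\int_0^au^{q-1}\log(a/u)\,du=a^q/q^2$. Therefore
\[
R(a)\le\frac{a^{3/2}}{2\pi}\Big(\frac49-\frac a{50}-\frac{a^2}{1568}\Big)\qquad\text{for }a\le4 .
\]
For $S(p)=R(0.475/(1-p^2))$, this gives
\[
S(0.815)\le0.1111,\qquad S(0.85)\le0.1456,\qquad S(0.9)\le0.2457 .
\]
From $\log(2\Phi(0.7))=0.41612\ldots$ and $\log(2\Phi(1.2))=0.57090\ldots$, we obtain
\[
\psi_{0.7,\,1.33}(p)\ge0.931p-0.7604,\qquad \psi_{1.2,\,1.65}(p)\ge1.98p-1.6514 .
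\]
The function $S$ is increasing and convex, because $R$ is increasing and convex in $\log a$, and $-\log(1-p^2)$ is increasing and convex. On any interval, $S$ minus a linear function is thus largest at an endpoint. The resulting upper bounds on $S-\Psi$ are shown below.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
{\bf Range of $p$} & {\bf Lower bound on $\Psi$} & {\bf Left end} & {\bf Right end}\\\hline
$[0,0.815]$ & $0$ & $0.1111$ & $0.1111$\\
$[0.815,0.85]$ & $0.931p-0.7604$ & $0.1128$ & $0.1147$\\
$[0.85,0.9]$ & $1.98p-1.6514$ & $0.1140$ & $0.1151$\\\hline
\end{tabular}
\end{center}
For $p\ge0.9$, expression~\eqref{e-tail} is at most $0.2457+\frac12\log0.19+\log2<0.1085$.
\end{proof}

\begin{theorem}
\label{t-main}
There is an algorithm that uses polynomial memory and returns a ground state for all couplings and all outcomes of its own random choices. On a random SK instance, it stops within $2^{n/6}$ steps with probability tending to one.
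\end{theorem}

\begin{proof}
Run spectral branch and bound with $E=0.7625$ and keep the best configuration reported. If any configuration is reported, then so is every ground state. If none is, use exhaustive search. In both cases the output is a ground state.

By Lemma~\ref{l-parisi}, typically $U>0.7625\,n^{3/2}$, so exhaustive search is not needed. Theorem~\ref{t-list} with $\eta=0.0003$ and Lemma~\ref{l-num} give the time bound.
\end{proof}

The same run reports every configuration with energy at most $-0.7625\,n^{3/2}$. It thus typically finds all excited states in a window of width proportional to $n^{3/2}$.

The algorithm can also check the output of a heuristic such as hBOA. One sets $-En^{3/2}$ to the energy that the heuristic has found. The search then either returns a better configuration or proves that there is none. Raising $E$ only removes roots, so the bound $2^{n/6}$ applies whenever this $E$ is at least $0.7625$.

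\section{Comparison of Spectral and Conventional Branch and Bound}
\label{s-comp}

The known bound $2^{0.451n}$ for conventional branch and bound need not be tight; experiments in~\cite{Montanaro} suggest growth near $2^{0.371n}$. This section proves that the true exponent is at least $1/4$, so that spectral branch and bound is exponentially faster.

\begin{theorem}
\label{t-lower}
On a random instance, the algorithm of section~\ref{s-conv} typically visits at least $2^{n/4-3}$ nodes. This holds even if it is given the ground-state energy in advance.
\end{theorem}

\begin{proof}
Put $\ell=\lfloor n/4\rfloor$ and $D_k=U-U_k$. The best energy found is never below $-U$, so a node at depth $\ell$ is visited if
\begin{equation}
\label{e-surv}
F_k>D_k\qquad\text{for }k=1,\dots,\ell .
\end{equation}
The transformation $J_{i,j}\mapsto s_is_jJ_{i,j}$ preserves the law of the couplings and all $D_k$. Hence~\eqref{e-surv} has the same probability for each of the $2^{\ell-1}$ nodes at this depth. We show that this probability tends to one. Markov's inequality then shows that typically at least half of these nodes are visited.

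Fix one node. By~\eqref{e-F}, $F_k$ has mean $(n-k)\sqrt{2k/\pi}$ and is a $\sqrt{kn}$-Lipschitz function of the couplings. By Gaussian concentration and a union bound, typically
\begin{equation}
\label{e-Fk}
F_k\ge\sqrt k\,\big((n-k)\sqrt{2/\pi}-n^{3/4}\big)\ge\tfrac12n\sqrt k\qquad\text{for all }k\le\ell .
\end{equation}

Fix $\delta\in(0,1/8)$, and first consider $k=zn$ with $\delta\le z\le1/4$. Each $U_k$ is the value of $U$ for a random instance of $n-k$ spins, and is $n$-Lipschitz in the couplings. Concentration and a union bound show that, typically and uniformly in $z$,
\[
D_k=\big(P_*(1-(1-z)^{3/2})+o(1)\big)n^{3/2}.
\]
By Lemma~\ref{l-parisi},
\[
P_*\big(1-(1-z)^{3/2}\big)<\sqrt{2/\pi}\cdot\tfrac32z\le\sqrt{2/\pi}\,(1-z)\sqrt z .
\]
The gap is bounded away from zero on $[\delta,1/4]$. Together with~\eqref{e-Fk}, this gives $F_k>D_k$ for these $k$.

It remains to consider $k<\delta n$. The sequence $D_k$ is nonnegative and nondecreasing, since adding a spin with its better sign never raises the energy. By symmetry, all couplings contribute equally to the mean ground-state energy. Restricting a ground state to the last $n-k$ spins removes at most $k(n-1)$ couplings, so
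\[
\EE D_k\le\frac{2k}{n}\,\EE U=O(k\sqrt n).
\]
Markov's inequality gives $\Pr(D_k\ge n\sqrt k/3)=O(\sqrt{k/n})$. The sum of these probabilities over powers of two $k\le2\delta n$ is $O(\sqrt\delta)$. Outside the corresponding events, monotonicity gives $D_k<n\sqrt{2k}/3<n\sqrt k/2$ for every $k<\delta n$. Thus~\eqref{e-surv} fails with probability at most $O(\sqrt\delta)+o(1)$, and $\delta$ is arbitrary.
\end{proof}

The proved bounds for random instances are collected below.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
{\bf Algorithm} & {\bf Steps} & {\bf Source}\\\hline
Conventional branch and bound & $O(2^{0.451n})$ & \cite{Montanaro}\\
Conventional branch and bound & at least $2^{n/4-3}$ & Theorem~\ref{t-lower}\\
Quantum branch and bound & $O(2^{0.226n})$ & \cite{Montanaro}\\
Spectral branch and bound & at most $2^{n/6}$ & Theorem~\ref{t-main}\\\hline
\end{tabular}
\end{center}
The comparison concerns algorithms whose answer is guaranteed on every instance. An algorithm that may fail on a small fraction of instances without noticing solves an easier problem.

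\section{Future Work}
\label{s-future}

Our results are asymptotic. The block length needed for small $\eps$ is large, the algorithm has not been implemented, and we make no claim about its speed for a few hundred spins. Efficient coverings in moderate dimension and an analysis of rounding errors are the natural next steps.

The cut uses only the total radius of a node. A convex program that uses the radii of the individual blocks would cut more branches and may lower the exponent. The quantum tree search used in~\cite{Montanaro} should also halve the exponent, although we have not worked out the finite-precision details.

Finally, Lemma~\ref{l-correct} holds for any couplings, but the time bound relies on uniformly distributed eigenvectors. Extending it to bimodal couplings would require a replacement for Lemma~\ref{l-cut}.

\section{Summary and Conclusions}
\label{s-concl}

This paper introduced a branch-and-bound algorithm that refines a covering of the low-energy ellipsoid in the eigenbasis of the coupling matrix. The algorithm always returns a true ground state and uses polynomial memory. On random SK instances it typically needs at most $2^{n/6}$ steps. This improves on the earlier classical bound $2^{0.451n}$ and on the quantum bound $2^{0.226n}$, while conventional branch and bound provably needs at least $2^{n/4-3}$ nodes. The guarantee that heuristic searches lack can therefore be supplied with a much smaller exponent than was known.

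\end{document}
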